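\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\stab}{\xrightarrow{\,st\,}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Moments in space of the increments of Markov local times]
{Limit theorems for moments in space of the increments of local times of
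symmetric Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a central limit theorem for all moments in space of the increments of
the local times of an arbitrary symmetric Markov process with continuous
potential densities. No translation invariance or scaling is assumed, and the
compensator is explicit. The hypothesis is that the quadratic variation of the
associated Gaussian field is asymptotically normal. It is necessary for the
second moment, and it holds automatically unless the variance concentrates at a
point. Consequences include a universal central limit theorem for the Dirichlet
energy of local times on arbitrary finite sets, and one for all even power
variations on the Sierpi\'nski gasket. The main ingredient is an isomorphism
theorem at a fixed time, which writes moments of local times as finite sums of
Gaussian moments and thereby transfers limit theorems from Gaussian fields to
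local times.
\end{abstract}
\maketitle

\section{Introduction}

Write $(L_t^x)$ for Brownian local time and $Z$ for an independent standard
Gaussian variable. As $\delta\to0$,
\begin{equation}\label{eq:clmr}
\frac1{\delta^{3/2}}\left(\int_\R(L_t^{x+\delta}-L_t^x)^2\,dx-4\delta t\right)
\xrightarrow{d}\sqrt{\frac{64}3\int_\R(L_t^x)^2\,dx}\;Z .
\end{equation}
This is due to Chen, Li, Marcus and Rosen~\cite{CLMR}, who arrived at the
integral on the left through the Hamiltonian of a polymer. Rosen~\cite{R}
obtained the analogue for the third power, and Hu and Nualart~\cite{HN1,HN2}
gave new proofs of both results. Campese~\cite{C} treated every integer power,
and Campese, Lengert and Podolskij~\cite{CLP} treated $C^1$ functions of the
increments under a growth condition. The last two works rest on Perkins'
theorem~\cite{P} that $x\mapsto L_t^x$ is a semimartingale. This property fails
for stable processes with jumps and has no meaning on a general state space.
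Beyond the Brownian setting, the only results known to us concern the second
power and symmetric L\'evy processes with a regularly varying
exponent~\cite{MR4}.

The corresponding laws of large numbers are better understood. Marcus and
Rosen~\cite{MR2} deduce them from statements about the associated Gaussian
process, by means of Eisenbaum's isomorphism theorem. Central limit theorems are
available on the Gaussian side as well~\cite{MR3}, but it is pointed out
in~\cite{CLMR} that the isomorphism argument does not carry them over. The direct
alternative is the method of moments. It meets an obstacle described
in~\cite{R}: from the fourth power on, the limit law is not known to be
determined by its moments. We remove both obstacles, and show that the central
limit theorem for local times is inherited from the Gaussian field on any state
space.

Let $X$ be a strongly symmetric Borel right process on a locally compact
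separable metric space, with reference measure $m$ and finite continuous
potential densities $u^\lambda$, $\lambda>0$. This is the setting
of~\cite{MR1}. From now on $L_t^x$ denotes the local time of $X$, normalized by
$\E^x\int_0^\infty e^{-\lambda t}\,dL_t^y=u^\lambda(x,y)$. It need not be
continuous in $x$. We fix $t>0$, a starting point $o$ and a compact set
$K\ni o$, and put $G=u^1$. For a pair $p=(x,y)$ of distinct points of $K$, let
\begin{gather*}
\sigma^2=G(x,x)+G(y,y)-2G(x,y),\qquad Y_p=\frac{L_t^y-L_t^x}{\sigma},\\
a=\frac{G(x,x)-G(x,y)}{\sigma^2},\qquad b=1-a .
\end{gather*}
We write $x_p,\sigma_p,a_p$, and so on, when the pair has to be shown. The
compensator $C_q(p)$ of $Y_p^q$ is defined by the power series
\begin{equation}\label{eq:comp}
\sum_{q\ge0}\frac{\theta^q}{q!}\,C_q(p)
=\Big(b-\frac1{\sigma\theta}\Big)e^{\theta^2L_t^x/d_a}
+\Big(a+\frac1{\sigma\theta}\Big)e^{\theta^2L_t^y/d_b},
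\end{equation}
where
\[
d_a=1+(a-b)\sigma\theta+a^2\sigma^2\theta^2,\qquad
d_b=1+(a-b)\sigma\theta+b^2\sigma^2\theta^2 .
\]
Thus $C_q(p)$ is a polynomial in $L_t^x$ plus a polynomial in $L_t^y$, without
mixed terms. For instance, $C_2(p)=2(aL_t^x+bL_t^y)$. For a polynomial
$f(y)=\sum_qf_qy^q$ we put $C_f=\sum_qf_qC_q$.

Let $\mu_n$ be nonzero finite measures, each supported on a compact set of pairs
of distinct points of $K$, such that
$\sup\{\dist(x,y):(x,y)\in\operatorname{supp}\mu_n\}\to0$. We study
\[
S_n(f)=\int\big(f(Y_p)-C_f(p)\big)\,\mu_n(dp).
\]
Let $\rho(p,p')$ be the correlation between the increments along $p$ and $p'$ of
a centered Gaussian field with covariance $G$. Let $\Lambda_n$ be the largest
eigenvalue of the integral operator with kernel $\rho$ on $L^2(\mu_n)$, and put
\[
s_n^2=\iint\rho^2\,d\mu_n\,d\mu_n,\qquad
\nu_{j,n}(B)=\frac1{s_n^2}\iint 1_B(x_p)\,\rho(p,p')^j\,\mu_n(dp)\,\mu_n(dp').
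\]
For $j\ge2$, the signed measures $\nu_{j,n}$ on $K$ have total variation at most
one. We assume that they converge weakly to measures $\nu_j$, which can always
be arranged by passing to a subsequence. The limits turn out to be nonnegative,
and $\nu_2$ is a probability measure. Finally, define the polynomials
\[
v_j(\ell)=\frac{(2\ell)^j}{j!}\Big(\E f^{(j)}\big(\sqrt{2\ell}\,Z\big)\Big)^2 .
\]
The arrow $\stab$ denotes stable convergence, that is, convergence in
distribution jointly with every random variable on the underlying space.

\begin{theorem}\label{thm:main}
Let $f$ be a polynomial of degree $q\ge2$.
\begin{enumerate}[(i)]
\item If
\begin{equation}\label{eq:cond}
\Lambda_n/s_n\to0,
\end{equation}
then
\begin{equation}\label{eq:main}
\frac{S_n(f)}{s_n}\stab
\bigg(\sum_{j=2}^q\int_K v_j(L_t^x)\,\nu_j(dx)\bigg)^{1/2}Z,
\end{equation}
where $Z$ is standard Gaussian and independent of $X$. All moments converge.
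\item Condition~\eqref{eq:cond} holds whenever $\nu_2$ has no atoms.
\item Suppose that $G(o,x)>0$ for all $x\in K$, and let $f(y)=y^2$. If
$S_n(f)/s_n$ converges in distribution to any symmetric law,
then~\eqref{eq:cond} holds.
\end{enumerate}
\end{theorem}

The centered quadratic variation of the Gaussian field along $\mu_n$ has the law
of $\sum_i\lambda_i(Z_i^2-1)$, where the $\lambda_i$ are the eigenvalues of
$\rho$ and the $Z_i$ are independent copies of $Z$. Hence~\eqref{eq:cond} says
exactly that this quadratic variation is asymptotically normal.

The following consequence needs no hypothesis on the geometry. For a finite set
$V$, let $G_V=(G(x,y))_{x,y\in V}$ and $\cE_V(h)=h^{\top}G_V^{-1}h$. This is the
Dirichlet form of the trace on $V$ of the process killed at rate one. So
$\cE_V(L_t)$ is the counterpart of the polymer Hamiltonian
behind~\eqref{eq:clmr}.

\begin{corollary}\label{cor:energy}
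Let $V_n\subset K$ be finite sets with $|V_n|\to\infty$ whose uniform
distributions converge weakly to a measure $\nu$. Then
\[
\frac1{\sqrt{|V_n|}}\bigg(\cE_{V_n}(L_t)-2\sum_{x\in V_n}L_t^x\bigg)
\stab\sqrt{8\int_K(L_t^x)^2\,\nu(dx)}\;Z .
\]
\end{corollary}

We also obtain a limit theorem for every even power on the Sierpi\'nski gasket
(Corollary~\ref{cor:gasket}). Theorem~\ref{thm:main} further applies to all
symmetric L\'evy processes with local times (Remark~\ref{rem}).

The proof goes through a general principle. Let $\phi^1,\phi^2,\dots$ be
independent centered Gaussian fields on $K$ with covariance $G$, and put
$\eta_k(x)=\frac12\sum_{l=1}^k(\phi^l_x)^2$. A \emph{polynomial functional} of
degree at most $D$ is an expression
\[
F(\ell,k)=\sum_{i+j\le D}k^i\int_{K^j}\ell(x_1)\cdots\ell(x_j)\,\pi_{ij}(dx),
\]
where $\ell$ is a function on $K$, $k$ is a number and the $\pi_{ij}$ are finite
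signed measures.

\begin{theorem}\label{thm:iso}
For every $D\ge1$ there are random variables $W_1,\dots,W_{D+1}$, with $W_k$ in
a finite sum of Wiener chaoses of $(\phi^1,\dots,\phi^k)$, such that every
polynomial functional $F$ of degree at most $D$ satisfies
\begin{equation}\label{eq:iso}
\E^o\big[F(L_t,0)\big]=\sum_{k=1}^{D+1}\E\big[W_k\,F(\eta_k,k)\big].
\end{equation}
\end{theorem}

Unlike in the classical isomorphism theorems, no Gaussian field is added to the
local time on the left, and the time is deterministic. This is what makes a
transfer of limit laws possible.

\begin{theorem}\label{thm:transfer}
Let $F_n$ be polynomial functionals of bounded degree, and let $\Sigma$ be a
polynomial functional. If $F_n(\eta_k,k)\stab\sqrt{\Sigma(\eta_k,k)}\,Z$ for
every integer $k\ge1$, then $F_n(L_t,0)\stab\sqrt{\Sigma(L_t,0)}\,Z$, and all
moments converge.
\end{theorem}

Here is an outline of the argument. Moments of local times are the values at
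$k=0$ of polynomials in $k$ whose values at positive integers are Gaussian
moments. Lagrange interpolation and an inversion of the Laplace transform then
give Theorem~\ref{thm:iso}. Since~\eqref{eq:iso} also controls \emph{conditional}
moments given $L_t$, only a Gaussian moment problem has to be solved. On the
Gaussian side, a version of~\eqref{eq:comp} depending on $k$ removes exactly the
Hermite components of orders zero and one in the increment. The Markov property
shows that distant increments decouple, and the fourth moment theorem applies to
what remains.

Several of these ideas have a history. Viewing a single path as a field with
zero components goes back to de~Gennes~\cite{dG}. The decomposition of Gaussian
moments into a chain and loops is Dynkin's~\cite{D}, and we use it in an
infinitesimal form of Eisenbaum's theorem~\cite{E}. The polynomial dependence on
$k$ is explicit in Le~Jan's work on loop soups~\cite{LJ}. Freezing a random
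weight on small cells is standard for power variations (see~\cite{CNW}), and the
squared gradient of the free field on the lattice is studied in~\cite{CHRR}.

Section~\ref{s:prelim} fixes notation and recalls the results we use.
Theorems~\ref{thm:iso} and~\ref{thm:transfer} are proved in
Section~\ref{s:iso}. Section~\ref{s:ops} analyses the correlation operators and
the compensators. Theorem~\ref{thm:main} and its corollaries are proved in
Section~\ref{s:main}.

\section{Preliminaries and notation}\label{s:prelim}

We work with jointly measurable versions of all fields. Constants $C$ never
depend on $n$. Kac's moment formula~\cite[Thm.~3.10.1]{MR1} states that, for
$\lambda>0$,
\begin{equation}\label{eq:kac}
\lambda\int_0^\infty e^{-\lambda s}\,\E^o\big[L_s^{x_1}\cdots L_s^{x_j}\big]\,ds
=\cK(u^\lambda;x_1,\dots,x_j).
\end{equation}
Here, for any kernel $\Gamma$,
\[
\cK(\Gamma;x_1,\dots,x_j)=\sum_\pi\Gamma(o,x_{\pi(1)})
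\Gamma(x_{\pi(1)},x_{\pi(2)})\cdots\Gamma(x_{\pi(j-1)},x_{\pi(j)}),
\]
the sum running over all permutations, and $\cK=1$ if $j=0$. As
$0\le G(x,y)\le G(x,x)$, we have $a,b\in[0,1]$ and
$\E^o(L_t^x)^j\le e^tj!\,G(x,x)^j$. In particular, the variables $L_t^x$,
$x\in K$, have a uniformly bounded exponential moment.

For every finite set $V$, the matrix $G_V$ is invertible, and its inverse has
nonpositive off-diagonal entries and nonnegative row sums
(see~\cite[Section~13.1]{MR1}). In other words,
\begin{equation}\label{eq:trace}
\cE_V(h)=\sum_{\{x,y\}\subset V}c_{xy}\,(h(y)-h(x))^2+\sum_{x\in V}\kappa_xh(x)^2
\end{equation}
with $c_{xy},\kappa_x\ge0$ depending on $V$.

Let $\cH$ be the reproducing kernel Hilbert space of $G$ on $K$, and let
$g_x=G(x,\cdot)$, so that $\ip h{g_x}=h(x)$. The map $x\mapsto g_x$ is
continuous, and $\cE_V(h)$ is the squared norm of the projection of $h$ onto the
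span of $(g_x)_{x\in V}$. A function $h$ belongs to $\cH$ if and only if
$\sup_V\cE_V(h)<\infty$, and this supremum equals $\|h\|^2$.

\begin{lemma}\label{lem:H}
\begin{enumerate}[(i)]
\item If $\psi$ is $1$-Lipschitz and $\psi(0)=0$, then
$\|\psi\circ h\|\le\|h\|$.
\item We have $\|h\|_\infty\le C\|h\|$. A bounded sequence in $\cH$ converges
weakly if and only if it converges uniformly.
\item The constant function $1$ is in $\cH$. If $K_1,K_2\subset K$ are disjoint
compact sets, some $\chi\in\cH$ equals $0$ on $K_1$ and $1$ on $K_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~\eqref{eq:trace}. Part (ii) holds because
$\{g_x:x\in K\}$ is compact and spans a dense subspace. For (iii), continuity
and compactness give a finite combination $w=C\sum_iG(x_i,\cdot)$ with $w\ge1$
on $K$. Then $1=w\wedge1\in\cH$. So $\cH$ is a vector lattice that contains the
constants and separates points, and it is therefore dense in $C(K)$. We obtain
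$\chi$ by truncating a uniform approximation of a suitable continuous function.
\end{proof}

Given $k\ge1$, let $\fH=\cH\otimes\R^k$, and let $\epsilon_1,\dots,\epsilon_k$
be the standard basis of $\R^k$. We realize $(\phi^1,\dots,\phi^k)$ as an
isonormal process over $\fH$, with multiple integrals $I_j$. Kernels are
symmetrized before they are integrated. For $h\in\cH$ we write
$\phi(h)=(I_1(h\otimes\epsilon_l))_{l\le k}$, so that $\phi_x=\phi(g_x)$ and
$\eta_k(x)=\frac12|\phi_x|^2$.

We use the product formula and hypercontractivity (see~\cite[Ch.~2]{NP}). By the
latter, all $L^r$-norms with $1\le r<\infty$ are equivalent on a finite sum of
chaoses, and a tight sequence in such a sum is bounded in these norms. We also
need the multivariate fourth moment theorem.

\begin{theorem}[\cite{NuP,PT}]\label{thm:fmt}
Let $j_1,\dots,j_N\ge1$, and let $t_{i,n}\in\fH^{\otimes j_i}$ be symmetric.
Suppose that the covariance matrix of $(I_{j_i}(t_{i,n}))_{i\le N}$ converges,
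and that the contractions $t_{i,n}\otimes_rt_{i,n}$ tend to zero in norm for
$1\le r<j_i$. Then this vector converges in distribution to a centered Gaussian
vector with the limiting covariance.
\end{theorem}

\section{The weights $W_k$}\label{s:iso}

We first compare $u^\lambda$ with $G$ for complex $\lambda$. Inner products are
extended bilinearly to complex vectors. Let
$\Omega=\{\lambda\in\C:|\lambda|\ge1,\ |\arg\lambda|\le3\pi/4\}$, with its
boundary oriented upwards.

\begin{lemma}\label{lem:B}
There is an analytic family $B_\lambda$, $\lambda\in\C\setminus(-\infty,0]$, of
complex symmetric Hilbert--Schmidt operators on $\cH$ such that
$\|B_\lambda\|_{\HS}\le C|\lambda|$ on $\Omega$ and
\begin{equation}\label{eq:B}
u^\lambda(x,y)=G(x,y)+\ip{g_x}{B_\lambda g_y},\qquad x,y\in K,\ \lambda>0 .
\end{equation}
If~\eqref{eq:B} is taken as the definition of $u^\lambda$ for complex $\lambda$,
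then
\begin{equation}\label{eq:inv}
\E^o\big[L_t^{x_1}\cdots L_t^{x_j}\big]
=\frac1{2\pi\mi}\int_{\partial\Omega}e^{\lambda t}\,
\cK(u^\lambda;x_1,\dots,x_j)\,\frac{d\lambda}\lambda .
\end{equation}
\end{lemma}

\begin{proof}
For $h=\sum_{x\in V}\beta_xg_x$, let $Jh=\sum_{x\in V}\beta_xG(x,\cdot)$, viewed
as a function on the whole state space. Let $T_V$ be the hitting time of $V$,
and let $w$ be the function from the proof of Lemma~\ref{lem:H}. The strong
Markov property gives
\[
Jh(z)=\E^z\big[e^{-T_V}h(X_{T_V})\big],\qquad
\E^z\big[e^{-T_V}\big]\le\E^z\big[e^{-T_V}w(X_{T_V})\big]\le w(z).
\]
Hence $|Jh(z)|\le C\|h\|\,w(z)$. It follows that
$\sum_i|Jh_i(z)|^2\le C^2w(z)^2$ for every orthonormal family $(h_i)$ of such
functions. Moreover $w\in L^2(m)$, because
$\int G(x,z)^2\,m(dz)\le G(x,x)$. So $J$ extends to a Hilbert--Schmidt operator
from $\cH$ to $L^2(m)$.

Let $-\cL$ be the generator of $X$ on $L^2(m)$. Then $\cL$ is self-adjoint and
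nonnegative. The resolvent equation gives
\[
u^\lambda(x,y)-G(x,y)=(1-\lambda)\int G(x,z)\,u^\lambda(z,y)\,m(dz)
\]
and $u^\lambda(\cdot,y)=(1+\cL)(\lambda+\cL)^{-1}G(\cdot,y)$. Thus~\eqref{eq:B}
holds with
\[
B_\lambda=(1-\lambda)\,J^*(1+\cL)(\lambda+\cL)^{-1}J .
\]
The bound on its norm follows since $(1+u)/|\lambda+u|$ is bounded for $u\ge0$
and $\lambda\in\Omega$.

By~\eqref{eq:kac}, the left side of~\eqref{eq:inv} is a continuous function of
$t$ with Laplace transform $\cK(u^\lambda;x_1,\dots,x_j)/\lambda$. This
transform is analytic on the slit plane and is $O(|\lambda|^j)$ on $\Omega$.
Apply the inversion formula to the $(j+2)$-fold primitive, for which it
converges absolutely. Moving the contour to $\partial\Omega$ and differentiating
$j+2$ times gives~\eqref{eq:inv}.
\end{proof}

Fix $k\ge1$ and consider polynomials $P$ in finitely many of the variables
$\phi^l_x$, $l\le k$, $x\in K$. Since each $G_V$ is invertible, such a
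polynomial is determined by the random variable it defines. For a complex
symmetric kernel $\Gamma$ on $K$, let $[P]_\Gamma$ be computed by Wick's rule, as
a sum over pairings with
$[\phi^l_x\phi^{l'}_y]_\Gamma=1_{\{l=l'\}}\Gamma(x,y)$. Let $\partial$ be the
derivation with $\partial\phi^1_x=1$ and $\partial\phi^l_x=0$ for $l>1$.

\begin{lemma}\label{lem:wick}
\begin{enumerate}[(i)]
\item The quantity
$\big[\partial\big(\phi^1_o\,\eta_k(x_1)\cdots\eta_k(x_j)\big)\big]_\Gamma$ is a
polynomial in $k$ of degree at most $j$. Its value at $k=0$ is
$\cK(\Gamma;x_1,\dots,x_j)$.
\item If $P$ has degree at most $N$ and $\lambda\in\Omega$, then
$|[\partial P]_{u^\lambda}|\le C_{N,k}|\lambda|^N\|P\|_{L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $j=0$ is clear. For $j\ge1$, the polynomial inside the bracket is
\[
\prod_{i}\eta_k(x_i)+\sum_{r}\phi^1_o\,\phi^1_{x_r}\prod_{i\ne r}\eta_k(x_i).
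\]
Regard each $\eta_k(x_i)$ as a vertex with two legs. A pairing for the first
term consists of closed loops. A pairing for the term with index $r$ consists of
a chain from $o$ to $x_r$, together with closed loops. Along the chain the
component index is forced to be $1$, and the two ways of passing through a
vertex cancel its factor $\frac12$. Each loop has a free component index and
contributes a factor $k$. So the sum is a polynomial in $k$ of degree at most
$j$. Its constant term is the sum over chains through all the points, which is
$\cK$.

(ii) Write $B=B_\lambda\otimes\mathrm{Id}_{\R^k}$, viewed also as an element of
the complexification of $\fH^{\otimes2}$. For $h$ in the span of the vectors
$g_x\otimes\epsilon_l$, we have $\partial I_1(h)=\ip h{1\otimes\epsilon_1}$ and
$[I_1(h)^2]_{u^\lambda}=\|h\|^2+\ip h{Bh}$. Therefore, as formal power series,
\[
\big[\partial\exp\big(I_1(h)-\tfrac12\|h\|^2\big)\big]_{u^\lambda}
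=\ip h{1\otimes\epsilon_1}\exp\big(\tfrac12\ip h{Bh}\big).
\]
Compare homogeneous terms and polarize. For a symmetric kernel $t_j$ built from
these vectors, $[\partial I_j(t_j)]_{u^\lambda}$ vanishes if $j$ is even. If $j$
is odd, it is a constant depending on $j$ times
$\ip{t_j}{(1\otimes\epsilon_1)\otimes B^{\otimes(j-1)/2}}$. The claim follows
from the chaos expansion of $P$ and Lemma~\ref{lem:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By Lemma~\ref{lem:wick}(ii) and hypercontractivity, the linear functional
\[
P\mapsto\operatorname{Re}\frac1{2\pi\mi}\int_{\partial\Omega}e^{\lambda t}
\big[\partial(\phi^1_oP)\big]_{u^\lambda}\frac{d\lambda}\lambda
\]
is bounded for the $L^2$-norm on real polynomials of degree at most $2D$. So it
equals $\E[W_k'P]$ for some $W_k'$ in the sum of the chaoses of order at most
$2D$. Put $W_k=(-1)^{k-1}\binom{D+1}kW_k'$.

A polynomial $Q$ of degree at most $D$ has vanishing differences of order $D+1$,
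so that
\[
Q(0)=\sum_{k=1}^{D+1}(-1)^{k-1}\binom{D+1}kQ(k).
\]
Let $F(\ell,k)=k^i\ell(x_1)\cdots\ell(x_j)$ with $i+j\le D$. By
Lemma~\ref{lem:wick}(i), we may take
$Q(k)=[\partial(\phi^1_oF(\eta_k,k))]_{u^\lambda}$. Integrating over
$\partial\Omega$ and using~\eqref{eq:inv} gives~\eqref{eq:iso} for this $F$. The
weights do not depend on $x_1,\dots,x_j$, so the general case follows by
Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
For each $k$, the sequence $F_n(\eta_k,k)$ is tight and lies in a fixed finite
sum of chaoses. Hence it is bounded in every $L^r$. Let $r\ge1$ be an integer and
let $\Psi$ be a polynomial in finitely many values $\ell(x)$. Put
$M_r=\E[Z^r]\,\Sigma^{r/2}$ for even $r$ and $M_r=0$ for odd $r$. Choose $D$ at
least as large as the degrees of all $F_n^r\Psi$ and of $M_r\Psi$. Stable
convergence and uniform integrability give
\[
\E\big[W_k\,(F_n^r\Psi)(\eta_k,k)\big]\to\E\big[W_k\,(M_r\Psi)(\eta_k,k)\big].
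\]
Sum over $k$ and apply~\eqref{eq:iso} to both sides. Abbreviating $F_n(L_t,0)$
by $F_n$, and similarly for the other functionals, we obtain
\begin{equation}\label{eq:mom}
\E^o[F_n^r\,\Psi]\to\E^o[M_r\,\Psi].
\end{equation}
Taking $\Psi=1$ shows that all moments converge, and in particular that $F_n^r$
is bounded in $L^2$.

Let $\mathcal G$ be the completed $\sigma$-field generated by
$(L_t^x)_{x\in K}$. Since local times have exponential moments, the polynomials
$\Psi$ are dense in $L^2(\mathcal G)$. Both $F_n$ and $M_r$ are
$\mathcal G$-measurable. So~\eqref{eq:mom} holds with any bounded random
variable in place of $\Psi$. The case $r=2$ shows that $\Sigma\ge0$.

Now let $A$ be an event of positive probability on which $\Sigma$ is bounded.
Conditionally on $A$, the moments of $F_n$ converge to those of
$\sqrt\Sigma\,Z$. The latter variable is sub-Gaussian under this conditioning,
so it is determined by its moments. Thus $F_n$ converges to it in distribution
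given $A$. Every event is an increasing union of events on which $\Sigma$ is
bounded, and stable convergence follows.
\end{proof}

\section{The operators $T_n$ and the compensators $C_q$}\label{s:ops}

For a pair $p=(x,y)$, let $e_p=(g_y-g_x)/\sigma_p$. This is a unit vector, and
$\rho(p,p')=\ip{e_p}{e_{p'}}$. Define $A_n\colon\cH\to L^2(\mu_n)$ by
\[
A_nh(p)=\ip h{e_p}=\frac{h(y)-h(x)}{\sigma_p}.
\]
Then $R_n=A_nA_n^*$ is the integral operator with kernel $\rho$. We let
$\chi\in C(K)$ act on $L^2(\mu_n)$ as multiplication by $\chi(x_p)$, and put
\[
T_n^\chi=A_n^*\chi A_n=\int\chi(x_p)\,e_p\otimes e_p\,\mu_n(dp),\qquad
T_n=T_n^1 .
\]
Note that $\|T_n\|_{\HS}=s_n$ and $\|A_n\|^2=\|T_n\|=\Lambda_n\le s_n$.

The next lemma says that fine increments decouple from any fixed observable and
from distant increments. It relies on the Markov property and does not
require~\eqref{eq:cond}.

\begin{lemma}\label{lem:local}
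\begin{enumerate}[(i)]
\item For every $h\in\cH$, we have $\|A_nh\|^2=o(s_n)$. Consequently
$\|T_n^\chi h\|=o(s_n)$ for every $\chi\in C(K)$.
\item For every $\varepsilon>0$,
\[
\iint1_{\{\dist(x_p,x_{p'})\ge\varepsilon\}}\,\rho(p,p')^2\,
\mu_n(dp)\,\mu_n(dp')=o(s_n^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $T$ be a weak limit point of $T_n/s_n$ in the space of Hilbert--Schmidt
operators. It suffices to show that $\ip h{Th}=0$. For $l\ge1$, put
\[
h_l=\frac{\sin(lh)}l,\qquad h_l'=\frac{1-\cos(lh)}l .
\]
By Lemma~\ref{lem:H}, both sequences tend weakly to zero. Since $T$ is compact,
$\ip{h_l}{Th_l}+\ip{h_l'}{Th_l'}\to0$.

For fixed $l$ and large $n$, we have $l\,|h(y)-h(x)|\le1$ on the support of
$\mu_n$. On this support, therefore,
\[
(h(y)-h(x))^2\le2l^{-2}\big|e^{\mi lh(y)}-e^{\mi lh(x)}\big|^2 .
\]
Divide by $\sigma_p^2s_n$, integrate, and pass to the limit. This gives
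$\ip h{Th}\le2\ip{h_l}{Th_l}+2\ip{h_l'}{Th_l'}$, and we let $l\to\infty$. The
second claim follows from
$\|T_n^\chi h\|\le\|\chi\|_\infty\|A_n\|\,\|A_nh\|$.

(ii) By a finite covering, it is enough to treat the integral over
$p\in K_1^2$ and $p'\in K_2^2$, where $K_1,K_2$ are disjoint compact sets. Let
$P_i$ be the projection onto the closed span $\cH_i$ of $(g_x)_{x\in K_i}$. We
first show that $P_1P_2$ is compact.

Take $\chi$ as in Lemma~\ref{lem:H}(iii). Let $h$ and $h'$ be finite
combinations of the $g_x$ with $x\in K_1$ and $x\in K_2$, respectively, and let
$V$ contain all the points used. The vectors $G_V^{-1}h$ and $G_V^{-1}h'$ are
supported in $K_1$ and $K_2$. Hence $\cE_V(h,\chi h')=0$ and
$\cE_V(\chi h,h')=\ip h{h'}$. Write $\nabla$ for the difference along $\{x,y\}$
and a bar for the average over its endpoints. Then~\eqref{eq:trace} gives
\[
\ip h{h'}=\cE_V(\chi h,h')-\cE_V(h,\chi h')
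=\sum_{\{x,y\}}c_{xy}\,\nabla\chi\,\big(\bar h\,\nabla h'-\bar h'\,\nabla h\big).
\]
By the Cauchy--Schwarz inequality and density,
\[
|\ip h{h'}|\le\|\chi\|\big(\|h\|_\infty\|h'\|+\|h'\|_\infty\|h\|\big),
\qquad h\in\cH_1,\ h'\in\cH_2 .
\]
If $u_l\to0$ weakly, then $P_2u_l$ and $P_1P_2u_l$ tend to zero weakly, and so
uniformly. The last inequality yields
$\|P_1P_2u_l\|^2=\ip{P_1P_2u_l}{P_2u_l}\to0$. So $P_1P_2$ is compact.

Let $T_{n,i}$ be the integral of $e_p\otimes e_p$ over $K_i^2$. Then
$T_{n,i}=P_iT_{n,i}P_i$ and $\|T_{n,i}\|_{\HS}\le s_n$. The integral to be
estimated equals
\[
\tr(T_{n,1}T_{n,2})=\tr(T_{n,1}P_1P_2T_{n,2}P_2P_1)
\le s_n\,\|T_{n,1}P_1P_2\|_{\HS}.
\]
As in (i), $\|T_{n,1}h\|=o(s_n)$ for every $h$. Approximating $P_1P_2$ in norm
by operators of finite rank shows that $\|T_{n,1}P_1P_2\|_{\HS}=o(s_n)$.
\end{proof}

Since $|\rho|\le1$, part (ii) and uniform continuity imply that, for $j\ge2$ and
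$\chi,\chi'\in C(K)$,
\begin{equation}\label{eq:cov}
\frac1{s_n^2}\iint\chi(x_p)\chi'(x_{p'})\,\rho(p,p')^j\,\mu_n(dp)\,\mu_n(dp')
\to\int\chi\chi'\,d\nu_j .
\end{equation}
The kernel $\rho^j$ is positive semidefinite, so taking $\chi=\chi'$ shows that
$\nu_j\ge0$.

\begin{lemma}\label{lem:tau}
Suppose that~\eqref{eq:cond} fails. Then there is a nonzero finite measure
$\tau\ge0$ on $K$ such that, along a subsequence,
\begin{equation}\label{eq:tau}
s_n^{-3}\tr\big(T_n^{\chi_1}T_n^{\chi_2}T_n^{\chi_3}\big)
\to\int\chi_1\chi_2\chi_3\,d\tau,\qquad\chi_1,\chi_2,\chi_3\in C(K).
\end{equation}
Moreover, $\nu_2$ has an atom.
\end{lemma}

\begin{proof}
The functional $\chi\mapsto s_n^{-3}\tr(\chi R_n^3)$ is a nonnegative measure on
$K$ whose mass lies between $(\Lambda_n/s_n)^3$ and $1$. Along a subsequence,
these measures converge to some $\tau\ne0$. Lemma~\ref{lem:local}(ii) gives
$\|\chi R_n-R_n\chi\|_{\HS}=o(s_n)$ for $\chi\in C(K)$. Therefore
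\[
\tr\big(T_n^{\chi_1}T_n^{\chi_2}T_n^{\chi_3}\big)
=\tr(\chi_1R_n\chi_2R_n\chi_3R_n)=\tr(\chi_1\chi_2\chi_3R_n^3)+o(s_n^3),
\]
which proves~\eqref{eq:tau}.

For $\chi\ge0$, the operator $T_n^\chi$ is nonnegative, so
$\tr(T_n^\chi)^3\le\|T_n^\chi\|_{\HS}^3$. By~\eqref{eq:cov}
and~\eqref{eq:tau}, we get $\int\chi^3\,d\tau\le(\int\chi^2\,d\nu_2)^{3/2}$. By
regularity, $\tau(B)\le\nu_2(B)^{3/2}$ for all Borel sets $B$. If $\nu_2$ had no
atoms, we could partition $K$ into $N$ sets of $\nu_2$-measure $1/N$. This would
give $\tau(K)\le N^{-1/2}$ for every $N$, a contradiction.
\end{proof}

We turn to the compensators. For variables $\ell_x,\ell_y$ and $k$, put
\[
E_x=d_a^{-k/2}e^{\theta^2\ell_x/d_a},\qquad
E_y=d_b^{-k/2}e^{\theta^2\ell_y/d_b},
\]
and define $C_q^{(k)}(\ell_x,\ell_y)$ by
\begin{equation}\label{eq:compk}
\sum_{q\ge0}\frac{\theta^q}{q!}\,C_q^{(k)}
=\Big(b-\frac1{\sigma\theta}\Big)E_x+\Big(a+\frac1{\sigma\theta}\Big)E_y .
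\end{equation}
Then $C_q^{(k)}$ is a polynomial of degree at most $q+1$ in $(\ell_x,\ell_y,k)$,
with coefficients that are polynomials in $a$, $\sigma$ and $1/\sigma$. For
$k=0$ we recover~\eqref{eq:comp}. We put $C_f^{(k)}=\sum_qf_qC_q^{(k)}$.

For a multi-index $\alpha=(\alpha_1,\dots,\alpha_k)$, let $H_\alpha$ be the
corresponding product of monic Hermite polynomials on $\R^k$.

\begin{lemma}\label{lem:comp}
Let $k\ge1$ and $\varphi,\xi\in\R^k$. Put
$\ell_x=\frac12|\varphi-a\sigma\xi|^2$ and
$\ell_y=\frac12|\varphi+b\sigma\xi|^2$. Then
\begin{equation}\label{eq:herm}
f\Big(\frac{\ell_y-\ell_x}\sigma\Big)-C_f^{(k)}(\ell_x,\ell_y)
=\sum_{|\alpha|\ge2}c_\alpha(\varphi;a,\sigma)\,H_\alpha(\xi),
\end{equation}
where the sum is finite and the $c_\alpha$ are polynomials in
$(\varphi,a,\sigma)$. Their values $c_\alpha(\varphi)$ at $\sigma=0$ are the
Hermite coefficients of $\xi\mapsto f(\varphi\cdot\xi)$. In particular,
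\begin{equation}\label{eq:vj}
\sum_{|\alpha|=j}\alpha!\,c_\alpha(\varphi)^2=v_j\big(\tfrac12|\varphi|^2\big),
\qquad j\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $a+b=1$, we have
\[
Y:=\frac{\ell_y-\ell_x}\sigma=\varphi\cdot\xi+\frac\sigma2(b-a)|\xi|^2 .
\]
The difference $E_y-E_x$ vanishes at $\sigma=0$ and at $\theta=0$. So the
coefficients of~\eqref{eq:compk} are polynomials in $(\varphi,\xi,a,\sigma)$.
As $d_b-d_a$ is divisible by $\sigma^2$, the series equals
$e^{\theta^2|\varphi|^2/2}(1+\theta\,\varphi\cdot\xi)$ at $\sigma=0$. This
expression is affine in $\xi$.

Now let $\xi$ be a standard Gaussian vector. For $c>0$ and $w\in\R^k$,
\[
\E\exp\Big(w\cdot\xi+\frac{1-c}2|\xi|^2\Big)=c^{-k/2}e^{|w|^2/2c},
\]
and inserting a factor $\xi$ multiplies the result by $w/c$. Let $\theta$ be
small and $d=1+(a-b)\sigma\theta$. For $e^{\theta Y}$, $E_x$ and $E_y$, the
parameters $(w,c)$ are, respectively,
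\[
(\theta\varphi,\,d),\qquad
\Big(-\frac{a\sigma\theta^2\varphi}{d_a},\,\frac d{d_a}\Big),\qquad
\Big(\frac{b\sigma\theta^2\varphi}{d_b},\,\frac d{d_b}\Big).
\]
All three variables therefore have the same expectation, namely
$M=d^{-k/2}e^{\theta^2|\varphi|^2/2d}$. Furthermore,
\[
\E[\xi e^{\theta Y}]=\frac{\theta M}d\,\varphi,\qquad
\E[\xi E_x]=-\frac{a\sigma\theta^2M}d\,\varphi,\qquad
\E[\xi E_y]=\frac{b\sigma\theta^2M}d\,\varphi .
\]
The two weights in~\eqref{eq:compk} add up to one, and
\[
-a\Big(b-\frac1{\sigma\theta}\Big)+b\Big(a+\frac1{\sigma\theta}\Big)
=\frac1{\sigma\theta}.
\]
Hence $e^{\theta Y}$ minus the right side of~\eqref{eq:compk} is orthogonal to
$1$ and to $\xi$. Comparing powers of $\theta$ gives~\eqref{eq:herm}. At
$\sigma=0$ the compensator is affine in $\xi$, which identifies the
$c_\alpha(\varphi)$.

Finally, the component of order $j$ of $f(\varphi\cdot\xi)$ is
\[
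\frac{|\varphi|^j}{j!}\,\E\big[f^{(j)}(|\varphi|Z)\big]\,
H_j\Big(\frac{\varphi\cdot\xi}{|\varphi|}\Big).
\]
Its second moment is the right side of~\eqref{eq:vj}.
\end{proof}

\section{Main result}\label{s:main}

We prove Theorem~\ref{thm:main} first for the fields $\eta_k$ and then transfer
it. Put
\begin{align*}
F_n(\ell,k)&=\frac1{s_n}\int\Big(f\Big(\frac{\ell(y)-\ell(x)}{\sigma}\Big)
-C_f^{(k)}\big(\ell(x),\ell(y)\big)\Big)\,\mu_n(dx,dy),\\
\Sigma(\ell)&=\sum_{j=2}^q\int v_j(\ell(x))\,\nu_j(dx).
\end{align*}
For each $n$, the function $1/\sigma$ is bounded on the support of $\mu_n$. So
$F_n$ is a polynomial functional of degree at most $q+1$, and
$F_n(L_t,0)=S_n(f)/s_n$.

\begin{proposition}\label{prop:gauss}
Let $k\ge1$. The sequence $F_n(\eta_k,k)$ is bounded in $L^2$, and the following
hold.
\begin{enumerate}[(i)]
\item Under~\eqref{eq:cond}, $F_n(\eta_k,k)\stab\sqrt{\Sigma(\eta_k)}\,Z$.
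\item If $f(y)=y^2$ and~\eqref{eq:tau} holds, then, for every $W$ in a finite
sum of chaoses,
\[
\E\big[W\,F_n(\eta_k,k)^3\big]\to64\,\E\Big[W\int\eta_k(x)^3\,\tau(dx)\Big].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We write $F_n$ for $F_n(\eta_k,k)$.

\emph{Step 1: chaos expansion.} For $p=(x,y)$, let $\bar g_p=bg_x+ag_y$. The
definition of $a$ and $b$ gives
\[
\ip{\bar g_p}{e_p}=0,\qquad g_x=\bar g_p-a\sigma e_p,\qquad
g_y=\bar g_p+b\sigma e_p .
\]
So Lemma~\ref{lem:comp} applies with $\varphi=\phi(\bar g_p)$ and
$\xi=\phi(e_p)$. Put
$e_p^\alpha=\bigotimes_l(e_p\otimes\epsilon_l)^{\otimes\alpha_l}$, so that
$H_\alpha(\phi(e_p))=I_{|\alpha|}(e_p^\alpha)$. Expand
\[
c_\alpha\big(\phi(\bar g_p);a_p,\sigma_p\big)=\sum_rI_r\big(h_{\alpha,r}(p)\big).
\]
The kernel $h_{\alpha,r}(p)$ lies in $(\bar g_p\otimes\R^k)^{\otimes r}$ and is
a continuous function of $(\bar g_p,a_p,\sigma_p)$. Since $\bar g_p$ and $e_p$
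are orthogonal, the product formula has no contraction terms, and
\begin{equation}\label{eq:chaos}
F_n=\frac1{s_n}\sum_{|\alpha|\ge2}\sum_rI_{r+|\alpha|}
\Big(\int h_{\alpha,r}(p)\otimes e_p^\alpha\,\mu_n(dp)\Big).
\end{equation}

We use two estimates. First, $\ip{e_p^\alpha}{e_{p'}^\alpha}=\rho(p,p')^{|\alpha|}$,
so for $|\alpha|\ge2$ and any measurable family of kernels $h(p)$,
\begin{equation}\label{eq:hs}
\Big\|\int h(p)\otimes e_p^\alpha\,\mu_n(dp)\Big\|\le s_n\sup_p\|h(p)\| .
\end{equation}
In particular, $F_n$ is bounded in $L^2$. Second, for $|\alpha|\ge1$ and
$w\in\fH^{\otimes|\alpha|}$,
\begin{equation}\label{eq:bessel}
\int\ip{e_p^\alpha}w^2\,\mu_n(dp)\le\Lambda_n\|w\|^2 .
\end{equation}
For $|\alpha|=1$, this is $\|A_n\|^2=\Lambda_n$. In general, write
$w=\sum_iw_i\otimes w_i'$ with $w_i\in\fH$ and orthonormal $w_i'$. If
$e_p\otimes\epsilon_l$ is the first factor of $e_p^\alpha$, then
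$\ip{e_p^\alpha}w^2\le\sum_i\ip{e_p\otimes\epsilon_l}{w_i}^2$,
and~\eqref{eq:bessel} follows. The same bound holds for any ordering of the
factors of $e_p^\alpha$.

\emph{Step 2: freezing the coefficients.} Let $(\chi_i)$ be a finite continuous
partition of unity on $K$, with $\chi_i$ supported within distance $\varepsilon$
of a point $z_i\in K$. Define
\begin{gather*}
t_{i,\alpha,n}=\int\chi_i(x_p)\,e_p^\alpha\,\mu_n(dp),\qquad
Z_{i,\alpha,n}=\frac{I_{|\alpha|}(t_{i,\alpha,n})}{s_n},\\
F_{n,\varepsilon}=\sum_i\sum_{2\le|\alpha|\le q}c_\alpha(\phi_{z_i})\,Z_{i,\alpha,n}.
\end{gather*}
We claim that
\begin{equation}\label{eq:freeze}
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\|F_n-F_{n,\varepsilon}\|_{L^2}=0 .
\end{equation}

Let $h_{\alpha,r,i}$ be the chaos kernels of $c_\alpha(\phi_{z_i})$. On the
support of $\mu_n$, we have $\|\bar g_p-g_{x_p}\|\le\sigma_p\to0$ uniformly. By
uniform continuity and~\eqref{eq:hs}, we may replace $h_{\alpha,r}(p)$
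in~\eqref{eq:chaos} by $\sum_i\chi_i(x_p)h_{\alpha,r,i}$, with an error that is
negligible in the sense of~\eqref{eq:freeze}. The result is
\[
\frac1{s_n}\sum_{i,\alpha,r}I_{r+|\alpha|}\big(h_{\alpha,r,i}\otimes t_{i,\alpha,n}\big).
\]
By the product formula, this differs from $F_{n,\varepsilon}$ by finitely many
terms in which at least one factor of $t_{i,\alpha,n}$ is contracted with a
vector $g_{z_i}\otimes\epsilon_l$. Such a single contraction is zero or has the
form
\[
\int\chi_i(x_p)\,\ip{e_p}{g_{z_i}}\,e_p^{\alpha'}\,\mu_n(dp),\qquad|\alpha'|\ge1 .
\]
By duality and~\eqref{eq:bessel}, its norm is at most
$\|A_ng_{z_i}\|\,\Lambda_n^{1/2}$. This is $o(s_n)$ by
Lemma~\ref{lem:local}(i). Further contractions with fixed vectors change the
bound only by a constant factor. This proves~\eqref{eq:freeze}.

\emph{Step 3: proof of (i).} Let $1\le r<|\alpha|$. View the symmetrization of
$t_{i,\alpha,n}$ as an operator from $\fH^{\otimes r}$ to
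$\fH^{\otimes(|\alpha|-r)}$. Its operator norm is at most $\Lambda_n$
by~\eqref{eq:bessel}, and its Hilbert--Schmidt norm is at most $s_n$
by~\eqref{eq:hs}. So the contractions of the kernel of $Z_{i,\alpha,n}$ with
itself have norm at most $\Lambda_n/s_n\to0$. By~\eqref{eq:cov},
\[
\E[Z_{i,\alpha,n}Z_{i',\alpha',n}]\to
1_{\{\alpha=\alpha'\}}\,\alpha!\int\chi_i\chi_{i'}\,d\nu_{|\alpha|}.
\]
Apply Theorem~\ref{thm:fmt} to the $Z_{i,\alpha,n}$ together with finitely many
fixed elements of the first chaos, with which they are uncorrelated. It follows
that $(Z_{i,\alpha,n})_{i,\alpha}$ converges stably to a Gaussian vector
independent of $\phi$. Hence
$F_{n,\varepsilon}\stab\sqrt{\Sigma_\varepsilon}\,Z$, where
\[
\Sigma_\varepsilon=\sum_{2\le|\alpha|\le q}\alpha!\int
\Big(\sum_i\chi_i(x)\,c_\alpha(\phi_{z_i})\Big)^2\nu_{|\alpha|}(dx).
\]
The map $x\mapsto c_\alpha(\phi_x)$ is continuous in $L^2$. So~\eqref{eq:vj}
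shows that $\Sigma_\varepsilon\to\Sigma(\eta_k)$ in $L^1$ as $\varepsilon\to0$.
Together with~\eqref{eq:freeze}, this proves (i).

\emph{Step 4: proof of (ii).} For $f(y)=y^2$, we have
$F_{n,\varepsilon}=Q_n((\phi_{z_i})_i)$. Here, for vectors $w_i\in\R^k$,
\[
Q_n((w_i)_i)=\frac1{s_n}\,I_2\Big(\sum_iT_n^{\chi_i}\otimes w_iw_i^{\top}\Big).
\]
This is a quadratic polynomial in $(w_i)$ whose coefficients are linear
combinations of the $Z_{i,\alpha,n}$. A symmetric Hilbert--Schmidt operator $B$
on $\fH$ satisfies $\E I_2(B)^3=8\tr B^3$. Thus~\eqref{eq:tau} gives, for
deterministic $w_i$,
\begin{equation}\label{eq:third}
\E\,Q_n((w_i)_i)^3\to8\int\tr\Big(\sum_i\chi_i(x)\,w_iw_i^{\top}\Big)^3\tau(dx).
\end{equation}

Let $\Pi$ be a projection of finite rank on $\cH$. By
Lemma~\ref{lem:local}(i), replacing $T_n^{\chi_i}$ by
$(1-\Pi)T_n^{\chi_i}(1-\Pi)$ changes $Z_{i,\alpha,n}$ by $o(1)$ in every $L^r$.
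The modified variables are independent of $(\phi(\Pi h))_{h\in\cH}$. Let $U_n$
be a product of three of the $Z_{i,\alpha,n}$. By density, we conclude that
$\E[W'U_n]-\E[W']\E[U_n]\to0$ for every $W'\in L^2$.

Consequently, the limit of $\E[WF_{n,\varepsilon}^3]$ is the expectation of $W$
times the right side of~\eqref{eq:third}, evaluated at $w_i=\phi_{z_i}$. Now let
$\varepsilon\to0$. Using~\eqref{eq:freeze}, hypercontractivity and
$\tr(\phi_x\phi_x^{\top})^3=8\eta_k(x)^3$, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Proposition~\ref{prop:gauss}(i) and
Theorem~\ref{thm:transfer}. Part (ii) is contained in Lemma~\ref{lem:tau}.

For (iii), suppose that~\eqref{eq:cond} fails, and pass to the subsequence of
Lemma~\ref{lem:tau}. Applying~\eqref{eq:iso} to $F_n^4$ shows that $S_n(f)/s_n$
is bounded in $L^4$. Applying it to $F_n^3$ and to $\int\ell^3\,d\tau$, and
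using Proposition~\ref{prop:gauss}(ii), gives
\[
\E^o\big[(S_n(f)/s_n)^3\big]\to64\int\E^o\big[(L_t^x)^3\big]\,\tau(dx).
\]
The function $s\mapsto\E^oL_s^x$ is nonnegative and nondecreasing.
By~\eqref{eq:inv} it is real analytic on $(0,\infty)$, and it does not vanish
identically because $G(o,x)>0$. So it is strictly positive, and the limit above
is positive. This is incompatible with convergence to a symmetric law.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:energy}]
Let $N=|V_n|$, and let $c_{xy}$ and $\kappa_x$ be as in~\eqref{eq:trace} for
$V_n$. Then $\sum_x\kappa_x=\cE_{V_n}(1)\le\|1\|^2$. By Lemma~\ref{lem:H}(iii)
and a finite covering, the sum of the $c_{xy}$ over $\dist(x,y)>\varepsilon$ is
bounded in $n$ for each $\varepsilon>0$. Choose $\varepsilon_n\to0$ so slowly
that the sum over $\dist(x,y)>\varepsilon_n$ is $o(\sqrt N)$.

Let $\mu_n'$ give mass $\frac12c_{xy}\sigma_p^2$ to each ordered pair
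$p=(x,y)$. Let $\mu_n$ be its restriction to $\{\dist(x,y)\le\varepsilon_n\}$.
Denote by $\Pi_n$ the projection onto the span of $(g_x)_{x\in V_n}$, which has
rank $N$. Then~\eqref{eq:trace} reads
\[
\Pi_n=\int e_p\otimes e_p\,\mu_n'(dp)+\sum_x\kappa_x\,g_x\otimes g_x .
\]
Hence $0\le T_n\le\Pi_n$ and $\tr(\Pi_n-T_n)=o(\sqrt N)$. It follows that
$\Lambda_n\le1$ and $s_n^2\sim N$, so~\eqref{eq:cond} holds.

The diagonal entries of the identity $G_{V_n}^{-1}G_{V_n}=\mathrm{Id}$ give
\[
\sum_{y\ne x}c_{xy}\big(G(x,x)-G(x,y)\big)=1-\kappa_xG(x,x).
\]
Thus, for every function $\psi$,
\begin{equation}\label{eq:foster}
\int\big(a_p\psi(x_p)+b_p\psi(y_p)\big)\,\mu_n'(dp)
=\sum_{x\in V_n}\psi(x)\big(1-\kappa_xG(x,x)\big).
\end{equation}
For $\chi\in C(K)$, this shows that
\[
s_n^2\int\chi\,d\nu_{2,n}=\tr(T_n^\chi T_n)=\tr T_n^\chi+o(N)
=\sum_{x\in V_n}\chi(x)+o(N).
\]
So $\nu_2=\nu$. Finally, let $f(y)=y^2$ and take $\psi=L_t$
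in~\eqref{eq:foster}. Then $S_n(f)$ differs from
$\cE_{V_n}(L_t)-2\sum_xL_t^x$ by $o(\sqrt N)$ in $L^1$. Since
$v_2(\ell)=8\ell^2$, Theorem~\ref{thm:main} gives the result.
\end{proof}

Our second application concerns Brownian motion on the Sierpi\'nski gasket $K$
(see~\cite{K}). Let $(V_n,E_n)$ be the approximating graph of level $n$, with
its $3^{n+1}$ edges oriented arbitrarily, and let $m$ be the uniform probability
measure. The process is associated with the form
\[
\cE(h)=\lim_{n\to\infty}(5/3)^n\sum_{(x,y)\in E_n}(h(y)-h(x))^2
\]
on $L^2(m)$, where the limit is increasing. In this case
$\|h\|^2=\cE(h)+\|h\|_{L^2(m)}^2$.

\begin{corollary}\label{cor:gasket}
For every even $q\ge2$ there is a constant $c_q\in(0,\infty)$ such that
\[
\frac{(5/3)^{nq/2}}{3^{n/2}}\sum_{p=(x,y)\in E_n}
\Big((L_t^y-L_t^x)^q-\sigma_p^qC_q(p)\Big)
\stab c_q\sqrt{\int_K(L_t^x)^q\,m(dx)}\;Z .
\]
\end{corollary}

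\begin{proof}
The map $D_nh(x,y)=(5/3)^{n/2}(h(y)-h(x))$ is a contraction from $\cH$ to
$\ell^2(E_n)$. Put $M=D_nD_n^*$, so that
\[
M_{pp'}=(5/3)^n\sigma_p\sigma_{p'}\,\rho(p,p').
\]
Let $\mu_n$ give mass $M_{pp}^{q/2}$ to each $p\in E_n$. As $M_{pp}\le1$, we
have $\Lambda_n\le1$. Only even $j$ contribute to~\eqref{eq:main}. For such
$j\le q$ and a cell $w$ of level $l\le n$, the contribution of the edges in $w$
to $s_n^2\nu_{j,n}$ is
\[
\Phi_j(M;w)=\sum_{p\subset w}\sum_{p'\in E_n}
M_{pp'}^j\,(M_{pp}M_{p'p'})^{(q-j)/2}.
\]
The rows of a contraction have $\ell^2$-norm at most one. So the Cauchy--Schwarz
inequality gives, for any two nonnegative contractions $M$ and $M'$,
\begin{equation}\label{eq:lip}
|\Phi_j(M;w)-\Phi_j(M';w)|\le C\,3^{n/2}\|M-M'\|_{\HS}.
\end{equation}

Let $\Pi$ be the projection of $\ell^2(E_n)$ onto the gradients of functions on
$V_n$. It has rank $|V_n|-1$, and $0\le M\le\Pi$. The functions that are harmonic
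off $V_n$ form a space of dimension $|V_n|$ on which $\|D_nh\|^2=\cE(h)$.
Summing over an $\cH$-orthonormal basis of this space gives
$\tr M\ge|V_n|-\int G(x,x)\,m(dx)$. Hence $\|\Pi-M\|_{\HS}\le\tr(\Pi-M)\le C$.

Let $\Pi_{n,l}$ be the projection onto the gradients of functions vanishing on
$V_l$. It differs from $\Pi$ by a projection of rank less than $|V_l|$. Up to
the orientation of the edges, it consists of $3^l$ diagonal blocks, each a copy
of $\Pi_{n-l,0}$. Put $\beta_n=\Phi_j(\Pi_{n,0};K)$. By~\eqref{eq:lip}, for
fixed $l$,
\[
\beta_n=3\beta_{n-1}+O(3^{n/2}),\qquad\Phi_j(M;w)=\beta_{n-l}+O(3^{n/2}).
\]
So $3^{-n}\beta_n$ converges to some $\gamma_j$, and
$3^{-n}s_n^2\nu_{j,n}\to\gamma_jm$ weakly. All terms of $\Phi_j$ are
nonnegative. By Jensen's inequality and the bound on $\tr M$, the diagonal terms
sum to at least a positive constant times $3^n$. Thus $\gamma_j>0$ and
$s_n^2\sim\gamma_23^n$. Theorem~\ref{thm:main} now gives the claim, with
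$c_q^2=\sum_{j\text{ even}}\gamma_jv_j(1)$.
\end{proof}

\begin{remark}\label{rem}\hfill
\begin{enumerate}[1.]
\item Let $X$ be a symmetric L\'evy process whose exponent satisfies
$\int(1+\psi)^{-1}<\infty$, which is the condition for local times to exist.
Then $a=b=\frac12$. Let $\mu_n$ be the image of Lebesgue measure on a compact
interval $I$ under $x\mapsto(x,x+\delta_n)$, where $\delta_n\to0$. For a
subinterval $I'$, the integral of $\rho^2$ over $I'\times I'$ depends only on
the length of $I'$. It is therefore at most $s_n^2/N$ if $|I'|\le|I|/N$.
By~\eqref{eq:cov}, $\nu_2$ has no atoms. So Theorem~\ref{thm:main} applies with
no regularity assumption on $\psi$.

\item For Brownian motion and spacing $\delta$, one has $\sigma^2\sim2\delta$,
and $s_n^2\nu_{j,n}$ is asymptotic to $2\delta/(j+1)$ times Lebesgue measure on
$I$. For $f(y)=y^q$, the term $j=q$ in~\eqref{eq:main} then yields the variance
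constant $2^{2q+1}q!/(q+1)$ of~\cite{C}. This constant is $64/3$ for $q=2$ and
$192$ for $q=3$. The terms with $j<q$ are absent in~\cite{C}, because the
compensator used there involves the increments themselves and removes these
components too.

\item Polynomials are essential for the interpolation in Section~\ref{s:iso},
and symmetry is essential for the Gaussian representation. We do not treat
non-polynomial functions such as $|y|^r$ for general real $r$, which~\cite{CLP}
allows for Brownian motion when $r>1$. Nor do we treat non-symmetric processes.
\end{enumerate}
\end{remark}

\begin{thebibliography}{CLMR10}

\bibitem[Cam17]{C}
S.~Campese, \emph{A limit theorem for moments in space of the increments of
Brownian local time}, Ann. Probab. \textbf{45} (2017); arXiv:1506.07358.

\bibitem[CLP23]{CLP}
S.~Campese, N.~Lengert and M.~Podolskij, \emph{Limit theorems for general
functionals of Brownian local times}, arXiv:2311.01251.

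\bibitem[CLMR10]{CLMR}
X.~Chen, W.~V.~Li, M.~B.~Marcus and J.~Rosen, \emph{A CLT for the $L^2$ modulus
of continuity of Brownian local time}, Ann. Probab. \textbf{38} (2010),
396--438.

\bibitem[CHRR22]{CHRR}
A.~Cipriani, R.~S.~Hazra, A.~Rapoport and W.~M.~Ruszel, \emph{Properties of the
gradient squared of the discrete Gaussian free field}, arXiv:2207.09401.

\bibitem[CNW06]{CNW}
J.~M.~Corcuera, D.~Nualart and J.~H.~C.~Woerner, \emph{Power variation of some
integral fractional processes}, Bernoulli \textbf{12} (2006), 713--735.

\bibitem[dG72]{dG}
P.~G.~de~Gennes, \emph{Exponents for the excluded volume problem as derived by
the Wilson method}, Phys. Lett. A \textbf{38} (1972), 339--340.

\bibitem[Dyn84]{D}
E.~B.~Dynkin, \emph{Gaussian and non-Gaussian random fields associated with
Markov processes}, J. Funct. Anal. \textbf{55} (1984), 344--376.

\bibitem[Eis95]{E}
N.~Eisenbaum, \emph{Une version sans conditionnement du th\'eor\`eme
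d'isomorphisme de Dynkin}, S\'eminaire de Probabilit\'es XXIX, Lecture Notes in
Math. 1613, Springer, 1995, 266--289.

\bibitem[HN09]{HN1}
Y.~Hu and D.~Nualart, \emph{Stochastic integral representation of the $L^2$
modulus of Brownian local time and a central limit theorem}, Electron. Commun.
Probab. \textbf{14} (2009), 529--539.

\bibitem[HN10]{HN2}
Y.~Hu and D.~Nualart, \emph{Central limit theorem for the third moment in space
of the Brownian local time increments}, Electron. Commun. Probab. \textbf{15}
(2010), 396--410.

\bibitem[Kig01]{K}
J.~Kigami, \emph{Analysis on fractals}, Cambridge University Press, 2001.

\bibitem[LJ11]{LJ}
Y.~Le~Jan, \emph{Markov paths, loops and fields}, Lecture Notes in Math. 2026,
Springer, 2011.

\bibitem[MR06]{MR1}
M.~B.~Marcus and J.~Rosen, \emph{Markov processes, Gaussian processes, and local
times}, Cambridge University Press, 2006.

\bibitem[MR08a]{MR2}
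M.~B.~Marcus and J.~Rosen, \emph{$L^p$ moduli of continuity of Gaussian
processes and local times of symmetric L\'evy processes}, Ann. Probab.
\textbf{36} (2008), 594--622.

\bibitem[MR08b]{MR3}
M.~B.~Marcus and J.~Rosen, \emph{CLT for $L^p$ moduli of continuity of Gaussian
processes}, Stochastic Process. Appl. \textbf{118} (2008); arXiv:math/0610894.

\bibitem[MR09]{MR4}
M.~B.~Marcus and J.~Rosen, \emph{A CLT for the $L^2$ moduli of continuity of
local times of L\'evy processes}, arXiv:0906.4770.

\bibitem[NoP12]{NP}
I.~Nourdin and G.~Peccati, \emph{Normal approximations with Malliavin calculus},
Cambridge University Press, 2012.

\bibitem[NuP05]{NuP}
D.~Nualart and G.~Peccati, \emph{Central limit theorems for sequences of
multiple stochastic integrals}, Ann. Probab. \textbf{33} (2005), 177--193.

\bibitem[PT05]{PT}
G.~Peccati and C.~A.~Tudor, \emph{Gaussian limits for vector-valued multiple
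stochastic integrals}, S\'eminaire de Probabilit\'es XXXVIII, Lecture Notes in
Math. 1857, Springer, 2005, 247--262.

\bibitem[Per82]{P}
E.~Perkins, \emph{Local time is a semimartingale}, Z. Wahrsch. Verw. Gebiete
\textbf{60} (1982), 79--117.

\bibitem[Ros11]{R}
J.~Rosen, \emph{A CLT for the third integrated moment of Brownian local time
increments}, Stoch. Dyn. \textbf{11} (2011), 5--48.

\end{thebibliography}
\end{document}
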